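# Center-Outward Ranks in Growing Dimension: A Sharp Chernoff–Savage Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The efficiency theory of center-outward ranks keeps the dimension $d$ fixed, and the approximation on which it rests fails unless $\log n\gg d$. We determine the efficiency of these ranks when $n$ and $d$ both grow. With a random Gaussian grid, the worst-case efficiency of van der Waerden scores relative to Gaussian quasi-likelihood, averaged over directions, is asymptotic to $1-n^{-2/d}$ in regression and to its square for VARMA cross-covariances. The worst case is over standardized densities with no symmetry or independence structure, and no distribution-free notion of ranks has a better one. Averaging the scores over $B\gg d/\log n$ independent grids removes the loss: the Chernoff–Savage property is restored, with strict gains under heavy tails. The proofs rest on a sharp differential inequality for the value of a random assignment problem, valid at every configuration of the data.

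## 1. Introduction

### 1.1 Rank-based methods and the dimension

For univariate data, normal-score rank procedures are never less efficient than their Gaussian competitors. Chernoff and Savage (1958) proved this for location, and Hallin (1994) for time series. Measure transportation provides distribution-free ranks in $\mathbb R^d$ (Chernozhukov et al. 2017; Hallin et al. 2021), and Hallin, La Vecchia and Liu (2019; henceforth HLL) built R-estimators for VARMA models on them.

A main motivation in HLL is that quasi-likelihood and kernel-based semiparametric methods both deteriorate as $d$ grows. Their theory, however, is for fixed $d$. It replaces the empirical transport map by the population one, and Lemma B.1 below shows that this is impossible, even for Gaussian data, unless $\log n\gg d$. Two questions thus arise. What is the efficiency of center-outward ranks when they do not estimate the population map? And can transport-based scores still dominate quasi-likelihood?

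This paper answers both questions for the efficiency averaged over directions. Put
$$\rho^2:=1-n^{-2/d},\qquad e_B:=\frac{B\rho^2}{1+(B-1)\rho^2},$$
and let $n$ and $d$ tend to infinity.

1. Van der Waerden scores averaged over $B$ independent grids have regression efficiency at least $(1-o(1))e_B$. This holds uniformly over all standardized densities with finite Fisher information, with no relation imposed between $n$ and $d$. The Gaussian density attains the bound.
2. For serial cross-covariances, the bound is $(1-o(1))e_B^2$, under mild growth conditions.
3. For $B=1$, the constants $\rho^2$ and $\rho^4$ are the best possible among all distribution-free notions of multivariate ranks.

Since $1/e_B\le 1+d/(2B\log n)$, taking $B\gg d/\log n$ gives a Chernoff–Savage theorem free of the curse of dimensionality.

The closest earlier result is due to Deb, Bhattacharya and Sen (2021). They advocate the Gaussian reference distribution and prove the Chernoff–Savage bound in fixed dimension, for elliptical and independent-component families. Hallin and Paindaveine (2002) obtained it for Mahalanobis ranks under ellipticity. Hallin, Werker and Zhou (2026) establish an optimality property of center-outward ranks among ancillary $\sigma$-fields, again for fixed $d$. Hallin and Mordant (2021) study the effect of the grid numerically. Ghosh et al. (2026) show that transport-based tests can lose their power in high dimension, and Masud, Lyu and Aeron (2021) propose entropically softened ranks. To our knowledge, no efficiency guarantee for transport-based ranks was available in growing dimension.

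### 1.2 A motivating example

Consider a two-sample location problem with $n=1000$ standard Gaussian observations. Fixed-$d$ theory predicts efficiency one for van der Waerden scores. The first row below is a finite-sample upper bound, valid for every distribution-free notion of ranks (Theorem 3.3). The other rows evaluate the asymptotic formula $e_B$; they are not simulation results.

| | $d=10$ | $d=20$ | $d=50$ | $d=100$ |
|---|---|---|---|---|
| upper bound for any ranks | 0.70 | 0.45 | 0.22 | 0.12 |
| $e_{10}$ | 0.968 | 0.909 | 0.761 | 0.597 |
| $e_{100}$ | 0.997 | 0.990 | 0.970 | 0.937 |

### 1.3 Outline of the paper

Section 2 defines the efficiency criterion. Section 3 states the differential inequality and the efficiency theorems. Section 4 gives consequences for the power of tests and the accuracy of R-estimators, and Section 5 concludes. All proofs are in Appendices A and B.

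## 2. Central sequences and efficiency

### 2.1 Notation and assumptions

Arrays $x\in\mathbb R^{n\times d}$ have rows $x_1,\dots,x_n$, and $\Omega$ is the set of arrays with distinct rows. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for Euclidean (Frobenius) products and norms. The standard Gaussian measure and its density are both denoted by $\gamma$, in any dimension. Let $N:=nd$ and $D:=n^{-2/d}=1-\rho^2$.

All limits are taken as $\min(n,d)\to\infty$. Then $d\rho^2\to\infty$, and $d\rho^2\sim2\log n$ if $\rho\to0$.

The residuals $Z_1,\dots,Z_n$, computed at the true parameter value, are i.i.d. with a density $f$ that may depend on $(n,d)$.

**Assumption (A1).** The density $f$ has mean zero and identity covariance, and $f^{1/2}$ is mean-square differentiable.

Write $\varphi:=-\nabla f/f$, $\mathcal I_f:=\mathrm E|\varphi(Z_1)|^2/d$ and $m_f:=\mathrm E|Z_1|/\sqrt d\le1$. The next assumption is used only for serial statistics.

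**Assumption (A2).** $d\le\sqrt n$ and $\mathcal I_f\le\sqrt n$.

### 2.2 Mean efficacy

Fix regression constants with $\sum c_t=0$ and $\sum c_t^2=1$, and a lag $i\ge1$. Let
$$\Delta_0:=\sum_tc_t\varphi(Z_t),\qquad \Delta_i:=(n-i)^{-1/2}\sum_{t>i}\operatorname{vec}\big(\varphi(Z_t)Z_{t-i}'\big).$$
The first is the central sequence for regression, which includes two-sample location. The second is the central sequence for a lag-$i$ coefficient matrix at white noise. The VARMA central sequence of HLL (Section 2.2) is a linear combination of the $\Delta_i$, $i\geq 1$.

Let $\Delta$ be one of these vectors, $k$ its dimension, and $S$ a $k$-dimensional statistic. Put $K:=\mathrm E[S\Delta']$ and $V:=\operatorname{Var}S$. Pitman's efficacy matrix is $K'V^-K$, and we average it over directions:
$$\operatorname{eff}(S,f):=\frac1k\operatorname{tr}(K'V^-K)\ \ge\ \frac{(\operatorname{tr}K)^2}{k\operatorname{tr}V}.\tag{2.1}$$
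The inequality is Cauchy–Schwarz. The Gaussian quasi-likelihood statistics, obtained by replacing $\varphi(Z_t)$ with $Z_t$, have $K=V=\mathbf I_k$ under (A1). Thus $\operatorname{eff}$ is an efficiency relative to quasi-likelihood.

## 3. Center-outward ranks in growing dimension

### 3.1 Mapping the residuals to random grids

For arrays $x$ and $g$, let
$$H(x,g):=\max_\sigma\sum_t\langle x_t,g_{\sigma(t)}\rangle,$$
where $\sigma$ ranges over permutations. A maximizer is an optimal assignment for the quadratic cost.

Let $G$ be a grid of $n$ independent standard Gaussian points, independent of the data. The *van der Waerden scores* are $Y_t:=G_{\sigma(t)}$, with $\sigma$ optimal for $(Z,G)$. The rank of $|Y_t|$ and the direction of $Y_t$ are the center-outward rank and sign. Whereas HLL transport to the unit ball and then apply a score function, we transport directly to the Gaussian, as in Deb et al. (2021). For $d=1$, these are the random normal scores of Bell and Doksum (1965). Under every density, $Y\sim\gamma$.

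Given $B$ independent grids $G^1,\dots,G^B$, define
$$\bar Y:=\frac1B\sum_{b=1}^BY^b,\qquad S_0:=\sum_tc_t\bar Y_t,\qquad S_i:=(n-i)^{-1/2}\sum_{t>i}\operatorname{vec}(\bar Y_t\bar Y_{t-i}').$$
For $B>1$, $\bar Y$ is no longer distribution-free. Its rows are still exchangeable, so exact tests are obtained by permuting them, without solving any further assignment problem.

### 3.2 A differential inequality

Let $\Psi(x):=\mathrm EH(x,G)$. This function is convex and positively homogeneous, and $\nabla\Psi(x)=\mathrm E[Y\mid Z=x]$ on $\Omega$.

**Theorem 3.1.** *There are numbers $\kappa=\kappa_{n,d}=(1-o(1))\rho^2N^2$ such that, in the sense of distributions on $\mathbb R^{n\times d}$,*
$$\operatorname{tr}\nabla^2\Psi\ \ge\ \kappa/\Psi .$$

The left-hand side measures how strongly the scores react to a displacement of the data. The inequality involves no density and no population transport map. Its constant is sharp, since $\mathrm E\operatorname{tr}\nabla^2\Psi(Z)=\mathrm E\Psi(Z)\le\rho N$ for Gaussian $Z$, by integration by parts and Lemma B.1.

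### 3.3 The Chernoff–Savage theorem

**Theorem 3.2.** *The following hold uniformly in $B\ge1$ and in $f$ satisfying (A1).*

*(i) We have*
$$\operatorname{eff}(S_0,f)\ \ge\ \frac{e_B}{m_f^2+o(1)}\ \ge\ (1-o(1))\,e_B,\qquad \operatorname{eff}(S_0,\gamma)=(1+o(1))\,e_B .$$

*(ii) Under (A2), $\operatorname{eff}(S_i,f)\ge(1-o(1))\,e_B^2$ for every fixed $i\ge1$.*

The factor $m_f$ shows that averaging does not merely reproduce least squares. For the standardized multivariate $t_3$ density, $m_f^{-2}\to\pi/2$. The corresponding limit for $t_\nu$ is unbounded as $\nu\downarrow2$.

### 3.4 Optimality among all ranks

Call a possibly randomized statistic $R=(R_1,\dots,R_n)$, with components in a Polish space, a *system of ranks* if

- permuting the residuals permutes $R$ in the same way, in conditional distribution, and
- the law of $R$ is the same under all Lebesgue densities $f$.

This covers transport-based ranks and signs for any grid and cost, with or without preliminary sphericization. For $j\ge0$, the mean Fisher information in $R$ is
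$$\mathcal J_j(R,f):=\mathrm E\big|\mathrm E[\Delta_j\mid R]\big|^2/\dim\Delta_j .$$
It bounds the efficacy of every $R$-measurable statistic.

**Theorem 3.3.** *For all $n\ge2$, all $d$ and every system of ranks,*
$$\mathcal J_0(R,\gamma)\le\frac n{n-1}\big(1-(n!)^{-2/N}\big).$$
*Moreover,*
$$\sup_R\inf_f\mathcal J_0(R,f)=(1+o(1))\rho^2,\qquad \sup_R\inf_f\mathcal J_i(R,f)=(1+o(1))\rho^4,$$
*the first under (A1), the second under (A1) and (A2). Both values are attained asymptotically by $R=Y$.*

## 4. Tests and R-estimation

Consider the regression model
$$X_t=n^{-1/2}w_t\mu+\epsilon_t,\qquad t=1,\dots,n,\tag{4.1}$$
with observed i.i.d. $\mathcal N(0,1)$ covariates $w_t$, independent of the i.i.d. errors $\epsilon_t\sim f$.

**Assumption (A3).** $d=o(n)$, $\log f$ is $C^2$, and $\|\nabla^2\log f\|_{\rm op}\le L$ for a fixed $L$.

Compute $\bar Y$ from $X$, and let $Q:=w'\bar Y(\bar Y'\bar Y)^{-1}\bar Y'w$. When $\mu=0$, $Q$ is exactly $\chi^2_d$ for every $f$ and $B$. Write $\Phi$ for the standard normal distribution function and $z_\alpha:=\Phi^{-1}(1-\alpha)$.

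**Proposition 4.1.** *Let (A1) and (A3) hold, fix $h>0$, and let $\mu\sim\mathcal N(0,h\sqrt{2/d}\,\mathbf I_d)$. The level-$\alpha$ test based on $Q$ has power at least*
$$\Phi(e_Bh-z_\alpha)-o(1).$$
*If $\mathrm E|\epsilon_1|^4=O(d^2)$, the same holds when the scores are computed from $X(X'X/n)^{-1/2}$.*

Under Gaussian errors, the Gaussian test based on $|X'w|^2/|w|^2$ has limiting power $\Phi(h-z_\alpha)$. For a given regression coefficient, $h$ is proportional to $n$, so $e_B$ is a ratio of sample sizes. The sphericized statistic is invariant in law under nonsingular linear transformations of the observations, so the error covariance need not be known.

For estimation, let $\mu=\beta u$ with $u$ a known unit vector. As in Jaeckel (1972), an R-estimator of $\beta$ is a minimizer of the convex dispersion
$$\mathcal D(s):=\frac1B\sum_bH\big(X-s\,n^{-1/2}wu',\,G^b\big).$$

**Proposition 4.2.** *Let (A1) and (A3) hold, let $u$ be drawn uniformly from the sphere, and fix $h>0$. With probability at least $2\Phi(h\sqrt{e_B})-1-o(1)$, R-estimators exist and all lie within $h$ of $\beta$.*

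The least squares estimator has variance $n/(n-2)$. When $B\gg d/\log n$, the R-estimator is thus asymptotically at least as concentrated as a normal variable with the least squares variance.

## 5. Conclusions and perspectives

Distribution-free ranks have a worst-case efficiency of at best $1-n^{-2/d}$, and center-outward ranks achieve it. Replacing distribution-freeness by exchangeability, through averaging over grids, removes the loss and keeps tests exact.

The results have three limitations. Efficiency is averaged over directions, and we do not prove a bound in each direction. For VARMA models we obtain efficacies and information bounds, but not the asymptotic linearity needed for a one-step estimator of all coefficients in growing dimension. Finally, we give no rates for the $o(1)$ terms.

## Appendix A. Technical material: the differential inequality

The proof of Theorem 3.1 moves one grid point and fixes the others. This partitions $\mathbb R^d$ into $n$ convex cells, according to the observation matched with the moving point. We bound $(\Psi\operatorname{tr}\nabla^2\Psi)^{1/2}$ below by the perimeter of this partition, weighted by the distance between competing grid points. We then bound the distance and the perimeter sharply.

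Uniform statements are proved along arbitrary sequences. Passing to subsequences, we may assume that either $\rho\to0$ or $\liminf\rho>0$. Fix $\eta\in(0,1/2)$ and put
$$r_*^2:=2(1-\eta)dD,\qquad P_*^2:=\frac{d\rho^2}{2D},\qquad T:=\big\{y\in\mathbb R^d:\big||y|^2-d\big|\le d^{2/3}\big\}.$$
Then $P_*^2\ge\log n$, $r_*P_*=\sqrt{1-\eta}\,d\rho\to\infty$, and $\gamma(T)\to1$. Call $y$ and $z$ *close* if $|y-z|\le r_*$.

### A.1 Reduction to a weighted perimeter

Fix $x\in\Omega$ and grid points $g_3,\dots,g_n$. For $i\ne m$, let $\psi_{im}$ be the optimal value of matching them with the observations other than $x_i,x_m$. Put
$$\psi_m(z):=\max_{j\ne m}\{\langle x_j,z\rangle+\psi_{jm}\},\qquad u_i(y):=\langle x_i,y\rangle-\psi_i(y),$$
$$C_i(z):=\{y:\langle x_i-x_m,y\rangle\ge\psi_m(z)-\psi_i(z)\ \text{ for all }m\neq i\}.$$
Thus $y\in C_i(z)$ if and only if some optimal assignment for the grid $(y,z,g_3,\dots,g_n)$ pairs $x_i$ with the first point.

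**Lemma A.1.** *If $y\in C_i(z)$, then $C_i(y)=C_i(z)\cap\{u_i\ge u_i(y)\}$. In particular, $y\in C_i(y)$.*

*Proof.* Let $H$ be the optimal value for the whole grid, and let $m\ne i$. The largest of
$$\psi_m(y)+\psi_i(z),\qquad\psi_i(y)+\psi_m(z),\qquad H+\psi_{im}$$
is attained at least twice. This is the three-term exchange relation of valuated matroids (Dress and Wenzel 1992). To see it, superpose optimal matchings for the two terms of a largest sum. The vertices $x_i,x_m,y,z$ have degree one and all others have degree two, so two alternating paths pair off these four vertices. Exchanging the two matchings along one path yields admissible matchings for another of the three sums, with the same total weight.

Since $y\in C_i(z)$, we have $H=\langle x_i,y\rangle+\psi_i(z)$, so the third sum is at most the first. The first therefore equals the maximum of the other two:
$$\psi_m(y)-\psi_i(y)=\max\{\psi_m(z)-\psi_i(z),\ u_i(y)+\psi_{im}\}.$$
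Substituting this in the definition of $C_i(y)$ gives the claim. ∎

Now let $G_2,\dots,G_n$ be Gaussian and write $C_i:=C_i(G_2)$. These cells are symmetric functions of $G_2,\dots,G_n$. Let
$$r_i(y):=\min\{|y-G_l|:l\ge2,\ G_l\in C_i\}.$$

**Lemma A.2.** *On $\Omega$, the measure $\operatorname{tr}\nabla^2\Psi$ has a density $\ell$ satisfying*
$$\sqrt{\Psi(x)\ell(x)}\ \ge\ \frac n2\,\mathrm E\sum_i\int_{\partial C_i}r_i\,\gamma\,d\mathcal H^{d-1}.$$

*Proof.* For $\sigma\ne\tau$, the function $\langle x,g_\sigma-g_\tau\rangle$ has $g$-gradient $a:=x_{\sigma^{-1}}-x_{\tau^{-1}}\ne0$ and $x$-gradient $b:=g_\sigma-g_\tau$. Define a measure on triples $(\sigma,\tau,g)$, with $(\sigma,\tau)$ ordered, by
$$\omega:=\frac{\gamma(g)}{2|a|}\,\mathcal H^{N-1}(dg)\quad\text{on }\{g:\sigma\text{ and }\tau\text{ are both optimal}\}.$$
Three distinct arrays $x_{\sigma^{-1}}$ lie on a sphere, hence are not collinear. Triple ties therefore have codimension two. Across a simple tie, $\nabla_gH$ jumps by $a$ and $\nabla_xH$ by $b$. The divergence theorem, applied on each region where one permutation is optimal, gives
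$$\Psi(x)=\mathrm E\langle G,\nabla_gH\rangle=\int|a|^2d\omega,\qquad \ell(x)=\int|b|^2d\omega .$$
For the second identity, apply it in $(x,g)$ against a test function of $x$. Surface measure divided by $(|a|^2+|b|^2)^{1/2}$ equals $dx\,\mathcal H^{N-1}(dg)/|a|$.

Two applications of Cauchy–Schwarz, followed by exchangeability of the grid points, yield
$$\sqrt{\Psi\ell}\ge\int\sum_j|a_j|\,|g_j-g_{\tau\sigma^{-1}(j)}|\,d\omega=n\int|a_1|\,|g_1-g_{\tau\sigma^{-1}(1)}|\,d\omega .$$
On each hyperplane, $(|a_1|/|a|)\mathcal H^{N-1}(dg)=\mathcal H^{d-1}(dg_1)\,dg_2\cdots dg_n$. Every $g_1\in\partial C_i$ gives a tie with $\sigma(i)=1$ and $l:=\tau(i)\ne1$. Since $\tau$ is optimal and pairs $x_i$ with $g_l$, Lemma A.1 with $(y,z)=(g_l,g_1)$ gives $g_l\in C_i$. Hence $|g_1-g_l|\ge r_i(g_1)$. ∎

### A.2 Two Gaussian estimates

Let $s^2:=\eta D$ and $\zeta:=(1-\eta)\eta\,d\rho^2/2$. Let $(U,U')$ be jointly Gaussian standard vectors in $\mathbb R^d$ with cross-covariance $\sqrt{1-s^2}\,\mathbf I_d$.

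**Lemma A.3.** *The following hold uniformly over $A,A'\subset T$ with $\gamma(A)\le1/n$.*

*(i) If $\gamma(A')\le1/n$, the close pairs in $A\times A'$ have $\gamma\otimes\gamma$-measure $o(n^{-2})$.*

*(ii) If $\gamma(A')\le d\rho^2e^\zeta/n$, then $\mathrm P(U\in A,U'\in A')=o(n^{-1})$.*

*Proof.* On $T$, the Gaussian density is $(2\pi e)^{-d/2}e^{o(d)}$. Hence the volume of $A$ is at most $(2\pi eD)^{d/2}e^{o(d)}$, which is the volume of a ball with squared radius $(1+o(1))dD$. Let $W,W'$ be independent and uniform in that centered ball. We use Riesz's rearrangement inequality: for a radially decreasing kernel $k$, the integral $\iint_{A\times A'}k(y-z)$ does not decrease when $A,A'$ are replaced by centered balls of the same volumes.

In (i), this bounds the measure by $e^{o(d)}n^{-2}\,\mathrm P(|W-W'|\le r_*)$. Since $|W-W'|^2/(dD)$ concentrates exponentially around $2$, the probability is at most $e^{-c_\eta d}$.

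For (ii), suppose first that $\liminf\rho>0$. With $\xi\sim\gamma$ independent of $W$, rearrangement gives the bound
$$e^{o(d)}n^{-1}\,\mathrm P\big(|\sqrt{1-s^2}\,W+s\xi|^2\le(1+o(1))\,dD\,e^{2\zeta/d}\big).$$
The squared norm divided by $dD$ concentrates exponentially around $1-s^2+\eta=1+\eta\rho^2$. Also $\log(1+\eta\rho^2)-2\zeta/d\ge\eta^2\rho^2/2$. The probability is therefore at most $e^{-cd}$.

If $\rho\to0$, then $1-s^2\to1-\eta$ and $\gamma(A')\le n^{-(1-\eta+\eta^2)+o(1)}$. Nelson's hypercontractive inequality bounds the probability by $\gamma(A)^{1/p}\gamma(A')^{1/q}$ whenever $(p-1)(q-1)=1-s^2$. Take $p=1+(1-s^2)t$ and $q=1+1/t$. The limiting exponent of $1/n$ is $1+\eta^2t+O(t^2)$, which exceeds one for small fixed $t>0$. ∎

### A.3 Cells are small and competitors are far apart

Let $J$ be the index of the cell containing $G_1$.

**Lemma A.4.** *For $\Lambda>1$, $\mathrm P(\gamma(C_J)>\Lambda/n)\le2/\log\Lambda$. Moreover, $\mathrm P(r_J(G_1)\le r_*)\to0$, uniformly in $x\in\Omega$.*

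*Proof.* The optimal permutation $\sigma$ is uniformly distributed and is a function of $G$. Since the $G_j$ are independent, mutual informations satisfy
$$\log n!=I(\sigma;G)\le\sum_jI(\sigma;G_j\mid G_{-j})=-n\,\mathrm E\log\gamma(C_J).$$
Hence $\xi:=\log(n\gamma(C_J))$ has $\mathrm E\xi\le1$. Also $\mathrm Ee^{-\xi}\le1$, so $\mathrm E\xi_+\le\mathrm E(\xi+e^{-\xi})\le2$. Markov's inequality gives the first claim.

For the second, fix an integer $\Lambda\geq 2$ and condition on $G_3,\dots,G_n$. Put
$$\Sigma_i:=\{z:z\in C_i(z)\},\qquad\Sigma_i':=\{z\in\Sigma_i:\gamma(C_i(z))\le\Lambda/n\}.$$
For the grid $(z,z,G_3,\dots,G_n)$, the optimal assignment is almost surely unique up to exchanging the two copies of $z$. Hence $\sum_i\gamma(\Sigma_i)=2$. Let $\mu_i$ be the $\gamma\otimes\gamma$-measure of the close pairs in
$$\mathcal E_i:=\{(y,z)\in T^2:z\in\Sigma_i',\ y\in C_i(z)\}.$$
A union bound over $l\ge2$ gives
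$$\mathrm P(r_J(G_1)\le r_*)\le\frac2{\log\Lambda}+(1+2\Lambda)\gamma(T^c)+n\,\mathrm E\sum_i\mu_i .\tag{A.1}$$

We cover most of $\mathcal E_i$ by few rectangles. Draw $M:=\Lambda n$ auxiliary independent Gaussian points $z_a$. Fix $z\in\Sigma'_i$. By Lemma A.1, if $y\in C_i(z)\cap C_i(z_a)$, this intersection contains every $y'\in C_i(z)$ with $u_i(y')\ge u_i(y)$. The intersections are therefore nested as $a$ varies. Among the indices with $z_a\in\Sigma'_i$, if there are any, assign $z$ to the first one with the largest intersection. Let $\Sigma_{i,a}$ be the set of points assigned to $a$.

A pair $(y,z)\in\mathcal E_i$ lies in some rectangle $C_i(z_a)\times\Sigma_{i,a}$ unless no $z_a$ falls in $\Gamma_i(y):=\{z'\in\Sigma_i':y\in C_i(z')\}$. This set is empty for $y\notin\Sigma_i$. So the uncovered pairs have expected measure at most
$$\int_{\Sigma_i}\gamma(\Gamma_i(y))\big(1-\gamma(\Gamma_i(y))\big)^M\gamma(dy)\le\gamma(\Sigma_i)/M .$$

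Cut both sides of each rectangle, intersected with $T$, into pieces of measure at most $1/n$. The expected total number of product pieces is at most
$$\mathrm E\sum_i\sum_{a:\,z_a\in\Sigma_i'}\Lambda\big(1+n\gamma(\Sigma_{i,a})\big)\le\Lambda(2M+2n).$$
Lemma A.3(i) now gives $n\sum_i\mu_i\le2/\Lambda+o(1)$. Insert this in (A.1) and let $\Lambda\to\infty$. ∎

### A.4 Partitions into small cells have a large boundary

The Gaussian perimeter of a finite partition $\mathcal A=(A_i)$ into sets of locally finite perimeter is
$$\operatorname{Per}\mathcal A:=\frac12\sum_i\int_{\partial^*A_i}\gamma\,d\mathcal H^{d-1}.$$

We use the Gaussian multi-bubble theorem (Milman and Neeman 2022, Theorem 1.1): among partitions of $\mathbb R^k$ into $q\le k+1$ cells with prescribed positive Gaussian measures, the Voronoi cells of $q$ equidistant points have the least perimeter. Adding dummy coordinates makes the resulting lower bound valid for every $q$.

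The model cells can be written $\{\xi\in\mathbb R^q:\xi_i-\lambda_i\text{ is maximal}\}$ for suitable constants $\lambda_i$. If $j(\xi)$ is the cell index, Gaussian integration by parts shows that $\mathrm E\xi_{j(\xi)}$ is $\sqrt2$ times the model perimeter. Moreover, $j(\xi)$ maximizes $\mathrm E\xi_{j'}$ among random indices $j'$ with the same law. Consequently,
$$\operatorname{Per}\mathcal A\ \ge\ 2^{-1/2}\,\mathrm E\xi_{j'}\quad\text{whenever }\xi\sim\gamma\text{ and }\mathrm P(j'=i)=\gamma(A_i)\text{ for all }i.\tag{A.2}$$

**Lemma A.5.** *Let $\mathcal A$ have at most $n$ cells. Suppose there are sets $A_i'\subset A_i$ with $\gamma(A_i')\le d\rho^2/n$ and $\sum_i\gamma(A_i')\to1$. Then $\operatorname{Per}\mathcal A\ge(1-o(1))P_*$.*

*Proof.* Let $v_i(u):=\mathrm P(U\in A_i'\mid U'=u)$. By Markov's inequality, $\gamma\{v_i>e^{-\zeta}\}\le d\rho^2e^\zeta/n$. Cut the sets $A_i'\cap T$ into at most $2n$ pieces in all, each of measure at most $1/n$. Lemma A.3(ii) shows that
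$$\pi:=\sum_iv_i(U')\,\mathbf 1\{v_i(U')\le e^{-\zeta}\}\to1\quad\text{in probability}.$$

Condition on $U'$, with $\pi\ge1/2$, and let $m:=\lfloor e^\zeta/2\rfloor\to\infty$. The summands divided by $\pi$ form a probability vector with entries at most $1/m$. Such a vector is a mixture of uniform distributions on $m$-element sets. Construct $j'$ as follows. With probability $\pi$, draw a set from this mixture and choose the index of the largest $\xi_i$ in it. Otherwise, draw $j'$ independently of $\xi$, so that its overall law is $(\mathrm P(U\in A_i\mid U'))_i$. Then
$$\mathrm E\xi_{j'}=\pi\,\mathrm E\max_{i\le m}\xi_i=(1+o(1))\,\pi\sqrt{2\zeta}.$$

Given $U'$, the vector $U$ is Gaussian with covariance $s^2\mathbf I_d$. By (A.2) and scaling, the perimeter of $\mathcal A$ weighted by this conditional density is at least $(1-o(1))\pi\sqrt\zeta/s$. The conditional densities average to $\gamma$, and $\sqrt\zeta/s=\sqrt{1-\eta}\,P_*$. The statement does not involve $\eta$, so we may let $\eta\downarrow0$. ∎

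Lemma A.4 controls volumes, not surface measures. We therefore need a volume version of Lemma A.5.

**Lemma A.6.** *Let $C_1,\dots,C_n$ be convex polyhedra with disjoint interiors that cover $\mathbb R^d$. Suppose those with measure above $d\rho^2/n$ have total measure $o(1)$. Let $\varepsilon\to0$, and let $\mathcal L$ be the set of points within distance $\varepsilon/P_*$ of the boundary of their cell. Then $\gamma(\mathcal L)\ge(2-o(1))\varepsilon$.*

*Proof.* Discard null cells, and write $\gamma_i:=\gamma(C_i)$. Define $\theta_i\in[0,\infty]$ by $\gamma(C_i\setminus\mathcal L)=\gamma_ie^{-\varepsilon\theta_i}$, and let $\theta$ equal $\theta_i$ with probability $\gamma_i$. Then
$$\gamma(\mathcal L)=\mathrm E(1-e^{-\varepsilon\theta})\ge(1-o(1))\,\varepsilon\,\mathrm E\min(\theta,\varepsilon^{-1/2}).$$
Suppose that the last expectation is at most $2c$ along a subsequence, with $0<c<1$. We construct a partition contradicting Lemma A.5.

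*Removing thin cells.* Since $\int_1^{\varepsilon^{-1/2}}\mathrm P(\theta>t)\,dt\le2$, some $t_0\in[1,\varepsilon^{-1/2}]$ has $t_0\mathrm P(\theta>t_0)\le4/\log(1/\varepsilon)$. With $\lambda:=t_0\sqrt{\log(1/\varepsilon)}$, we get $t_0/\lambda\to0$ and $\lambda\mathrm P(\theta>t_0)\to0$. Keep the cells with $\theta_i\le t_0$. From now on, indices range over these cells, so that $\sum_i\gamma_i\theta_i\le2c$.

Let $\delta_i(y):=P_*\operatorname{dist}(y,C_i)$. By convexity,
$$C_i\supset\tfrac t{t+\varepsilon}(C_i\setminus\mathcal L)+\tfrac\varepsilon{t+\varepsilon}\{\delta_i\le t\}.$$
Log-concavity of $\gamma$ then gives $\gamma\{\delta_i\le t\}\le\gamma_ie^{t\theta_i}$. So for any function $\chi$ decreasing to zero,
$$\int_{C_i^c}\chi(\lambda\delta_i)\,d\gamma\le\frac{\gamma_i\theta_i}\lambda\int_0^\infty\chi(u)e^{ut_0/\lambda}du .\tag{A.3}$$

*Filling the gaps.* We use rounding by exponential clocks, as in Buchbinder, Naor and Schwartz (2013). Let $q_i:=e^{-\lambda\delta_i}$ and $p_i:=q_i/\sum_kq_k$, and let the $E_i$ be independent standard exponential variables. Assign $y$ to the cell $A_i$ for which $E_i/q_i(y)$ is least. Thus $A_i=\{E_i<F_i\}$, where $F_i:=q_i\min_{k\ne i}E_k/q_k$. By the coarea formula,
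$$\mathrm E\operatorname{Per}\mathcal A=\frac12\sum_i\int\mathrm E\big[e^{-F_i}|\nabla F_i|\big]d\gamma .$$
At a fixed $y$, $F_i$ is exponential with rate $(1-p_i)/p_i$, so $\mathrm E[F_ie^{-F_i}]=p_i(1-p_i)$. It is independent of the minimizing index $k$, whose law is $p_k/(1-p_i)$. Since $|\nabla F_i|\le\lambda F_i(|\nabla\delta_i|+|\nabla\delta_k|)$,
$$\mathrm E\operatorname{Per}\mathcal A\le\lambda P_*\sum_i\int_{C_i^c}p_i(1-p_i)\,d\gamma .$$

The removed cells contribute at most $\lambda P_*\mathrm P(\theta>t_0)=o(P_*)$ to this integral. On a kept cell other than $C_i$, we have $p_i\le q_i/(1+q_i)\le1/2$. Hence $p_i(1-p_i)\le\chi(\lambda\delta_i)$ there, with $\chi(u):=e^{-u}/(1+e^{-u})^2$. As $\int_0^\infty\chi=1/2$, (A.3) gives $\mathrm E\operatorname{Per}\mathcal A\le(c+o(1))P_*$.

The expected measure of the points that change cell is at most $\mathrm P(\theta>t_0)+\sum_i\int_{C_i^c}q_i\,d\gamma$, which is $o(1)$ by (A.3). By Markov's inequality, some realization has both $\operatorname{Per}\mathcal A\le\sqrt c\,P_*$ and $\sum_i\gamma(A_i\cap C_i)\to1$. Take $A_i':=A_i\cap C_i$ if $\gamma_i\le d\rho^2/n$, and $A_i':=\emptyset$ otherwise. This contradicts Lemma A.5. ∎

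### A.5 Proof of Theorem 3.1

Take any sequence of arrays $x\in\Omega$. The facets of the cells $C_i$ have unit normals among the fixed vectors $\nu_{kl}:=(x_k-x_l)/|x_k-x_l|$. Call $y\in C_i$ *good* if
$$r_i(y)>r_*\quad\text{and}\quad\max_{k\ne l}|\langle y,\nu_{kl}\rangle|\le3\sqrt{\log n}.$$
By Lemma A.4 and a union bound, $\mathrm P(G_1\text{ is not good})\to0$. Choose $\varepsilon\to0$ so slowly that this probability is $o(\varepsilon)$, and put $\delta:=\varepsilon/P_*$. By Lemma A.4 with $\Lambda=d\rho^2$, Lemma A.6 applies on an event whose probability tends to one. Hence
$$\mathrm E\,\gamma\{y\in\mathcal L:y\text{ is good}\}\ge(2-o(1))\varepsilon .$$

Each $y\in\mathcal L\cap\operatorname{int}C_i$ can be written $y=y'-t\nu$, where $y'$ is on a facet of $C_i$ with outer normal $\nu$ and $0<t\le\delta$. This parametrization has Jacobian one. We have $\delta\sqrt{\log n}\le\varepsilon$ and $\delta=o(r_*)$. So for good $y$,
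$$\gamma(y')\ge(1-o(1))\gamma(y),\qquad r_i(y')\ge(1-o(1))r_* .$$
It follows that
$$\delta\;\mathrm E\sum_i\int_{\partial C_i}r_i\,\gamma\,d\mathcal H^{d-1}\ge(2-o(1))\,\varepsilon\,r_* .$$
By Lemma A.2, $\sqrt{\Psi\ell}\ge(1-o(1))\,n\,r_*P_*=(1-o(1))\sqrt{1-\eta}\,\rho N$. Letting $\eta\downarrow0$ gives the inequality uniformly on $\Omega$. Finally, $\Omega^c$ is Lebesgue-null and $\operatorname{tr}\nabla^2\Psi$ is a nonnegative measure. ∎

## Appendix B. Proofs of the statistical results

### B.1 Preliminaries

The first lemma is a form of Shannon's rate–distortion bound: a permutation carries at most $\log n!$ nats.

**Lemma B.1.** *Let $W$ be a random array that has law $\gamma$ after an independent uniform permutation of its rows. Let $\tilde W$ be an independent copy. Then:*

*(i) $|\mathrm EW|^2\le N(1-(n!)^{-2/N})\le\rho^2N$;*

*(ii) the law of each row $W_t$ is at most $n\gamma$, and $|\mathrm EW_t|^2\le2\log n$;*

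*(iii) if $N\rho^4\to\infty$, then $\mathrm E\langle W,\tilde W\rangle^2\le(1+o(1))\rho^4N^2$, uniformly in the law of $W$.*

*Proof.* The law of $W$ is at most $n!\,\gamma$, and $\mathrm E|W|^2=N$. Its differential entropy is therefore at least $\frac N2\log(2\pi e)-\log n!$. Gaussian laws maximize entropy for a given covariance, so $\det\operatorname{Cov}W\ge(n!)^{-2}\ge D^N$. The arithmetic–geometric mean inequality gives (i).

The laws of the rows average to $\gamma$, so each is at most $n\gamma$. With $a:=\mathrm EW_t$, we get $e^{|a|^2}\le\mathrm Ee^{\langle a,W_t\rangle}\le ne^{|a|^2/2}$. This is (ii).

Let $\lambda_j$ be the eigenvalues of the second-moment matrix of $\operatorname{vec}W$. They satisfy $\sum\lambda_j=N$ and $\sum\log(\lambda_j/D)\ge0$. Thus
$$\sum_j\big[\lambda_j-D-D\log(\lambda_j/D)\big]\le\rho^2N,$$
and all terms are nonnegative. Choose $\tau\to\infty$ with $\tau=o(N\rho^4)$. For $\lambda_j>\tau$, the $j$th term is at least $\lambda_j-1-\log\lambda_j=(1-o(1))\lambda_j$. Hence $\mathrm E\langle W,\tilde W\rangle^2=\sum\lambda_j^2\le\tau N+(1+o(1))\rho^4N^2$. ∎

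Given $Z=x\in\Omega$, the array $Y$ satisfies the hypothesis of Lemma B.1. So $\Psi$ is $\rho\sqrt N$-Lipschitz, and $\sqrt{2\log n}$-Lipschitz in each row. By the Efron–Stein inequality, any array $Z$ with i.i.d. rows satisfies
$$\operatorname{Var}\Psi(Z)\le2n\log n\;\mathrm E|Z_1|^2.\tag{B.1}$$
Put $v:=1/B+(1-1/B)\rho^2$, so that $e_B=\rho^2/v$. Then
$$\mathrm E[|\bar Y|^2\mid Z]=N/B+(1-1/B)|\nabla\Psi(Z)|^2\le vN.\tag{B.2}$$
Given $Z$, the $Y^b$ are independent Gaussian arrays conditioned on a convex cone, namely the cone on which the identity assignment is optimal. They therefore satisfy the Poincaré inequality with constant one (Brascamp and Lieb 1976). For any $Z$-measurable array $a$,
$$\operatorname{Var}(\langle\bar Y,a\rangle\mid Z)\le|a|^2,\qquad\operatorname{Var}(|\bar Y|^2\mid Z)\le4vN.\tag{B.3}$$

Let $\Psi_\varepsilon$ be the convolution of $\Psi$ with a smooth, compactly supported approximate identity. Theorem 3.1 and Jensen's inequality give
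$$\operatorname{tr}\nabla^2\Psi_\varepsilon\ge\kappa/\Psi_\varepsilon\quad\text{everywhere}.\tag{B.4}$$
Let $F$ be the array with rows $\varphi(Z_t)$. Under (A1), integration by parts gives $\mathrm E\langle\nabla\Psi_\varepsilon(Z),F\rangle\ge\kappa/\mathrm E\Psi_\varepsilon(Z)$. Letting $\varepsilon\to0$, by dominated convergence,
$$\mathrm E\langle\bar Y,F\rangle\cdot\mathrm E\Psi(Z)\ge\kappa,\qquad\text{where }\ \mathrm E\Psi(Z)=\mathrm E\langle\bar Y,Z\rangle\le\rho N.\tag{B.5}$$

**Lemma B.2.** *Uniformly under (A1), $\mathrm E\Psi(Z)\le(m_f+o(1))\rho N$.*

*Proof.* We have $\Psi(x)=\sum_t\langle x_t,\mathrm E[Y_t\mid Z=x]\rangle$. If $\rho\to0$, apply Lemma B.1(ii) and $2\log n\sim d\rho^2$.

Otherwise, split $Y_t$ according to whether it lies in $T$. The parts outside $T$ have total expected squared norm $o(N)$, so they contribute $o(N)$. For a unit vector $u$ and fixed $\eta>0$, Lemma B.1(ii) and the spherical cap bound give, eventually,
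$$\mathrm P\big(Y_t\in T,\ u'Y_t>(\rho+\eta)\sqrt d\mid Z\big)\le n\,(D-\eta^2/2)_+^{(d-1)/2}.$$
The right-hand side vanishes if $D\le\eta^2/2$, and otherwise is at most $D^{-1/2}(1-\eta^2/2)^{(d-1)/2}\to0$. Hence $|\mathrm E[Y_t\mathbf 1_T(Y_t)\mid Z]|\le(\rho+o(1))\sqrt d$. ∎

**Lemma B.3.** *Let the rows of $(a,b,\alpha,\beta)$ be jointly exchangeable, and put $\|a\|:=|a|+|\sum_ta_t|$. For fixed $i\ge1$,*
$$\frac1{n-i}\mathrm E\sum_{t,s>i}\langle a_t,\alpha_s\rangle\langle b_{t-i},\beta_{s-i}\rangle=\frac{\mathrm E[\langle a,\alpha\rangle\langle b,\beta\rangle]}{n(n-1)}+\mathcal R,$$
$$|\mathcal R|\le C\Big(n^{-2}\,\mathrm E\sum_t|a_t||b_t||\alpha_t||\beta_t|+n^{-3}\,\mathrm E\big[\|a\|\|b\|\|\alpha\|\|\beta\|\big]\Big).$$

*Proof.* The terms with $s=t$ contribute $\mathrm E[\langle a_1,\alpha_1\rangle\langle b_2,\beta_2\rangle]$. This is the main term, up to the first error. The $O(n)$ terms with $s=t\pm i$ involve three distinct indices, and the other $O(n^2)$ terms involve four. By exchangeability, each index pattern contributes $O(n^{-3})$ times an expected sum over distinct indices. Inclusion–exclusion expresses that sum through a bounded number of unrestricted sums in which some indices are identified.

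In such a sum, an index occurring once produces a factor like $|\sum_ta_t|$. An index occurring several times is handled by Cauchy–Schwarz. Each sum is thus at most $\|a\|\|b\|\|\alpha\|\|\beta\|$ in absolute value. ∎

### B.2 Proof of Theorem 3.2

(i) For arrays with jointly exchangeable rows,
$$\mathrm E\Big\langle\sum_tc_ta_t,\sum_tc_t\alpha_t\Big\rangle=\frac1{n-1}\mathrm E\Big[\langle a,\alpha\rangle-\frac1n\Big\langle\sum_ta_t,\sum_t\alpha_t\Big\rangle\Big].\tag{B.6}$$
The sum $\sum_t\bar Y_t$ depends only on the grids. Hence
$$\operatorname{tr}K=\frac{\mathrm E\langle\bar Y,F\rangle}{n-1},\qquad\operatorname{tr}V=\frac{\mathrm E|\bar Y|^2-d/B}{n-1}.$$
The lower bound follows from (2.1), (B.2), (B.5) and Lemma B.2.

For $f=\gamma$, rotation invariance makes $K$ and $V$ scalar matrices, so (2.1) is an equality. Let $r:=\mathrm E\Psi(Z)/N\le\rho$. Then $\mathrm E\langle\bar Y,F\rangle=rN$, and $\mathrm E|\nabla\Psi(Z)|^2\ge r^2N$ by Cauchy–Schwarz. Therefore
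$$\operatorname{eff}(S_0,\gamma)\le\Big(\frac n{n-1}\Big)^2\frac{r^2}{1/B+(1-1/B)r^2}\le(1+o(1))e_B .$$

(ii) Apply Lemma B.3 to $(\bar Y,\bar Y,F,Z)$. The quantities $\max_t|\bar Y_t|^2$ and $\|\bar Y\|^2$ are bounded by functions of the grids alone, with means $O(d+\log n)$ and $O(N)$. Under (A2), therefore,
$$\mathcal R=O\big(d(d+\log n)\,\mathcal I_f^{1/2}/n\big)=o(\rho^2d^2).$$
By (B.1) and (B.3),
$$\mathrm E\langle\bar Y,F\rangle^2\le(\rho^2N+1)N\mathcal I_f,\qquad\operatorname{Var}\langle\bar Y,Z\rangle=O(N\log n).$$
The covariance of $\langle\bar Y,F\rangle$ and $\langle\bar Y,Z\rangle$ is thus $O(\rho N^{3/2}\sqrt{\mathcal I_f\log n})=o(\rho^2N^2)$. With (B.5), this gives $\operatorname{tr}K\ge(1-o(1))\rho^2d^2$.

Next, apply Lemma B.3 with all four arrays equal to $\bar Y$. By (B.2) and (B.3),
$$\operatorname{tr}V\le\mathrm E|S_i|^2\le(1+o(1))v^2d^2+O(d^2/n).$$
The last term is negligible, because $nv^2\ge(d\rho^2)^2\to\infty$. Now (2.1), with $k=d^2$, gives the claim. ∎

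### B.3 Proof of Theorem 3.3

We first recall Basu's argument. For bounded $\chi$, the symmetrization of $x\mapsto\mathrm E[\chi(R)\mid Z=x]$ has the same integral against every $f^{\otimes n}$. By polarization, it has that integral against every product of densities, so it is constant almost everywhere. Hence $R$ is independent of the unordered sample.

Let $f=\gamma$. Then Lemma B.1 applies to the conditional law of $Z$ given $R$, and $\mathrm E[\sum_tZ_t\mid R]=0$. Let $\tilde Z$ be a conditionally independent copy of $Z$ given $R$. The rows of $(Z,\tilde Z)$ are jointly exchangeable, and
$$\mathrm E|\mathrm E[\Delta_j\mid R]|^2=\mathrm E\langle\Delta_j(Z),\Delta_j(\tilde Z)\rangle .$$
For $j=0$, this equals $\mathrm E|\mathrm E[Z\mid R]|^2/(n-1)$ by (B.6), and Lemma B.1(i) gives the finite-sample bound.

For $j=i\ge1$, Lemma B.3 and Hölder's inequality give $\mathrm E\langle Z,\tilde Z\rangle^2/(n(n-1))+O(d^2/n)$. Under (A2), $n\rho^4\to\infty$, so this is at most $(1+o(1))\rho^4d^2$ by Lemma B.1(iii). The matching lower bounds are Theorem 3.2 with $B=1$. ∎

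### B.4 Proofs of Propositions 4.1 and 4.2

*Step 1: a surrogate experiment.* Under (A3),
$$1=\int f(x-a)\,dx\ge\mathrm E\exp\big(a'\varphi(\epsilon_1)-L|a|^2/2\big).$$
So $a'\varphi(\epsilon_1)$ is sub-Gaussian with variance proxy $L|a|^2$.

Put $a:=\mu/\sqrt n$. One observation $(X_t,w_t)$ has density $p(x,w)=\gamma(w)f(x-wa)$. Compare it with $q(x,w):=f(x)\gamma(w-a'\varphi(x))$. By Taylor's formula,
$$|\log(p/q)|\le\tfrac12Lw^2|a|^2+\tfrac12(a'\varphi(x))^2 .$$
For $|a|\le1$, this has second moment $O(|a|^4)$ under both densities, since $\varphi$ is Lipschitz. As $(\sqrt p-\sqrt q)^2\le(p+q)\log^2(p/q)$, the squared Hellinger distance between the $n$-fold products is $O(|\mu|^4/n)$.

In both propositions, the relevant $\mu$ satisfies $|\mu|^4=O_{\rm P}(d)=o_{\rm P}(n)$. Up to a vanishing total variation error, we may thus assume that $X$ has i.i.d. rows with density $f$, independent of $\mu$, and that
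$$w=n^{-1/2}F\mu+\xi .$$
Here $F$ has rows $\varphi(X_t)$, and $\xi\sim\gamma$ is independent of everything else.

*Step 2: bounds in probability.* We claim that
$$\langle\bar Y,F\rangle\ge(1-o_{\rm P}(1))\rho N,\qquad|\bar Y|^2\le(1+o_{\rm P}(1))vN.\tag{B.7}$$
The second bound follows from (B.2) and (B.3). For the first, (B.3) allows us to replace $\bar Y$ by $\nabla\Psi(X)$. With $t:=(d/n)^{1/4}$, convexity gives
$$\langle\nabla\Psi(X),F\rangle\ge\Xi:=\big[\Psi(X)-\Psi(X-tF)\big]/t .$$
By (B.1), $\operatorname{Var}\Xi=O(t^{-2}N\log n)=o(\rho^2N^2)$. For $0\le s\le t$, integration by parts and (B.4) give
$$\mathrm E\langle\nabla\Psi_\varepsilon(X-sF),F\rangle=\mathrm E\operatorname{tr}\big[\nabla^2\Psi_\varepsilon(X-sF)(\mathbf I_N-s\nabla F)\big]\ge\frac{(1-tL)\kappa}{\mathrm E\Psi_\varepsilon(X-sF)}.$$
Integrate over $s$ and let $\varepsilon\to0$. Since $\mathrm E\Psi(X-sF)\le\rho N(1+t\sqrt L)$, we obtain $\mathrm E\Xi\ge(1-o(1))\rho N$. This proves (B.7).

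For the sphericized array $X^\circ:=X(X'X/n)^{-1/2}$, the fourth-moment condition gives
$$|X^\circ-X|^2\le n\,|X'X/n-\mathbf I_d|^2=O_{\rm P}(d^2).$$
Replacing $X$ by $X^\circ$ in $\Xi$, with $F$ unchanged, alters it by at most $2\rho\sqrt N|X^\circ-X|/t=O_{\rm P}(t\rho N)$. So (B.7) holds for these scores too.

*Step 3: Proposition 4.1.* Let $\tau^2:=h\sqrt{2/d}$. The array $\bar Y$ is one of finitely many Gaussian arrays, so it has rank $d$ almost surely. Let the columns of $O$ be an orthonormal basis of its column space. Given $X$ and the grids, $Q$ is distributed as $\sum_{j\le d}(1+\tau^2\lambda_j)\xi_j^2$, where the $\lambda_j$ are the eigenvalues of $O'FF'O/n$. By Cauchy–Schwarz and (B.7),
$$\sum_j\lambda_j\ge\frac{\langle\bar Y,F\rangle^2}{n|\bar Y|^2}\ge(1-o_{\rm P}(1))\,d\,e_B .$$
Also $\sum_j\lambda_j^2\le|F'F/n|^2=O_{\rm P}(d)$, by sub-Gaussianity and $d\le n$. Hence $\tau^2\sum_j\lambda_j(\xi_j^2-1)=O_{\rm P}(1)$, and
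$$\frac{Q-d}{\sqrt{2d}}\ge\frac{\sum_j(\xi_j^2-1)}{\sqrt{2d}}+he_B-o_{\rm P}(1).$$
The central limit theorem gives the result. ∎

*Step 4: Proposition 4.2.* At $s=\beta-h$, the residuals follow (4.1) with $\mu=hu$, and $-\mathcal D'(s)=n^{-1/2}w'\bar Yu$ almost surely. In the surrogate experiment, this is conditionally normal with mean $h\,u'\hat Ku$ and variance $u'\hat Vu$, where $\hat K:=F'\bar Y/n$ and $\hat V:=\bar Y'\bar Y/n$.

For a fixed matrix $M$, the form $u'Mu$ has mean $\operatorname{tr}M/d$ and variance at most $2|M|^2/d^2$. Since $\|\bar Y\|_{\rm op}\le B^{-1}\sum_b\|G^b\|_{\rm op}=O_{\rm P}(\sqrt n)$, we have $|\hat K|=O_{\rm P}(\sqrt d)$ and $|\hat V|=O_{\rm P}(\sqrt{vd})$. With (B.7) and $dv\ge d\rho^2\to\infty$, this gives
$$u'\hat Ku\ge(1-o_{\rm P}(1))\rho,\qquad u'\hat Vu\le(1+o_{\rm P}(1))v .$$
Thus $\mathrm P(\mathcal D'(\beta-h)\ge0)\le\Phi(-h\sqrt{e_B})+o(1)$. The same bound holds for $\mathrm P(\mathcal D'(\beta+h)\le0)$. Outside these two events, the convex function $\mathcal D$ attains its minimum, and does so only in $[\beta-h,\beta+h]$. ∎

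## References

Bell, C. B. and Doksum, K. A. (1965). Some new distribution-free statistics. *Ann. Math. Statist.* 36.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.

Buchbinder, N., Naor, J. and Schwartz, R. (2013). Simplex partitioning via exponential clocks and the multiway cut problem. *Proc. STOC*.

Chernoff, H. and Savage, I. R. (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. *Ann. Math. Statist.* 29.

Chernozhukov, V., Galichon, A., Hallin, M. and Henry, M. (2017). Monge–Kantorovich depth, quantiles, ranks and signs. *Ann. Statist.* 45.

Deb, N., Bhattacharya, B. B. and Sen, B. (2021). Pitman efficiency lower bounds for multivariate distribution-free tests based on optimal transport. arXiv:2104.01986.

Dress, A. and Wenzel, W. (1992). Valuated matroids. *Adv. Math.* 93.

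Ghosh, A., Sherkar, V., Banerjee, B. and Ghosh, A. K. (2026). High-dimensional two-sample testing: from optimal transport to optimal derangements. arXiv:2610.38519.

Hallin, M. (1994). On the Pitman non-admissibility of correlogram-based methods. *J. Time Ser. Anal.* 15.

Hallin, M., del Barrio, E., Cuesta-Albertos, J. and Matrán, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$. *Ann. Statist.* 49.

Hallin, M., La Vecchia, D. and Liu, H. (2019). Center-outward R-estimation for semiparametric VARMA models. arXiv:1910.08442.

Hallin, M. and Mordant, G. (2021). On the finite-sample performance of measure transportation-based multivariate rank tests. arXiv:2111.04705.

Hallin, M. and Paindaveine, D. (2002). Optimal tests for multivariate location based on interdirections and pseudo-Mahalanobis ranks. *Ann. Statist.* 30.

Hallin, M., Werker, B. J. M. and Zhou, B. (2026). Maximal ancillarity, semiparametric efficiency, and the elimination of nuisances. arXiv:2603.07273.

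Jaeckel, L. A. (1972). Estimating regression coefficients by minimizing the dispersion of the residuals. *Ann. Math. Statist.* 43.

Masud, S. B., Lyu, B. and Aeron, S. (2021). Soft and subspace robust multivariate rank tests based on entropy regularized optimal transport. arXiv:2103.08811.

Milman, E. and Neeman, J. (2022). The Gaussian double-bubble and multi-bubble conjectures. *Ann. of Math.* 195.
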